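\documentclass{amsart}
\usepackage{a4wide,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\Z{\mathbf Z}
\def\A{\mathfrak A}
\def\N{\mathfrak N}
\def\V{\mathfrak V}
\def\W{\mathfrak W}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\eps{\varepsilon}
\def\inv{^{-1}}
\def\br{\operatorname{br}}
\def\ad{\operatorname{ad}}
\def\Sym{\operatorname{Sym}}

\begin{document}

\title{Non-free projectives for solvable theories of groups and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre's problem is solved for the polynilpotent theories of groups, and of Lie algebras over any field. All finitely generated projective models turn out to be free precisely in the nilpotent and the nilpotent-by-abelian cases. In particular, for each $d\ge3$ the free solvable group of length $d$ on three generators has infinitely many pairwise non-isomorphic retracts which are not free solvable. The examples come from a noncommutative form of the failure of seminormality.
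\end{abstract}

\maketitle

\section*{Introduction}

The projective models of an algebraic theory are the retracts of its free models. Whether the finitely generated ones are all free is the nonlinear version of Serre's problem; for varieties of groups its study goes back to P.~Hall \cite{hall}. The nilpotent case is well understood. Pirashvili \cite{pirashvili} showed that freeness of projectives is inherited by linear extensions of theories (compare \cite{ar91}), and Jibladze and Pirashvili \cite{jp} showed that every nilpotent Maltsev theory is reached from an abelian one by finitely many such extensions.

The next case is that of solvable theories. Their models are still built by abelian extensions, but the corresponding morphisms of theories need not be linear extensions. Nevertheless Artamonov \cite{ar72,ar78} proved, by way of Serre's problem for modules, that finitely generated projective metabelian groups and Lie algebras are free. One is thus led to ask whether the same holds for solvable groups and Lie algebras of length $d\ge3$. As far as we know, this has remained unanswered.

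It will be shown that the answer is negative for every $d\ge3$ (Corollary \ref{solv}). In fact the question will be settled for all polynilpotent varieties $\N_{c_1}\cdots\N_{c_m}$, both of groups and of Lie algebras over an arbitrary field. All finitely generated projectives are free if and only if $m=1$, or $m=2$ and $c_2=1$ (Theorem \ref{class}). Thus the only positive cases are those obtained by linear extensions from the abelian and the metabelian theory. In every other case the free model on three generators has a non-free retract.

Non-free projectives were known in varieties whose definition involves a finite exponent, such as the metabelian ones of \cite{ar75}. For modules, Artamonov \cite{ar83} constructed non-free stably free ideals in group rings of many solvable groups, and Stafford \cite{stafford} did so for enveloping algebras and other Ore extensions. Evans \cite{evans} found related phenomena for presentations of free abelian-by-nilpotent groups. A projective group requires more than a projective module, however. The module has to map onto the augmentation ideal, and the kernel has to be distinguished from the relation modules of all bases of the group. Positive results on retracts of free solvable groups may be found in \cite{rt}.

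As in \cite{ar72,ar78}, we pass to modules by the Magnus embedding. We then imitate Schanuel's example (see \cite{swan}): if a fraction $\nu$ lies outside a commutative domain while $\nu^2$ and $\nu^3$ lie inside, then $\nu^2$ and $1+\nu$ generate an invertible fractional ideal. The main new point is that the endomorphism ring of a relation module admits such fractions, once the group acts sufficiently nontrivially on an abelian normal subgroup (Section 4). Non-freeness is detected by leading coefficients, in the spirit of \cite{ar83,stafford}, through a property shared by the relation modules of all generating pairs (Section 3).

A word on notation. Groups and Lie algebras over a field $k$ are treated together; for Lie algebras, read ``ideal'' for ``normal subgroup''. We write $\N_c$ for the variety of nilpotent models of class at most $c$, where $c\ge1$, and $\A=\N_1$. The verbal subgroup of $X$ for a variety $\V$ is $\V(X)$, and $X$ belongs to $\N_c\V$ when $\V(X)\in\N_c$. Modules are left modules. Elements of free modules are rows, on which matrices act from the right.

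\section{Projectives and linear extensions}

The facts in this section are essentially known \cite{pirashvili,jp}; we prove them in the form needed later.

Recall from \cite{bw} that a \emph{linear extension} of categories is a full functor $f\mapsto\bar f$, identical on objects, in which the lifts of each $\bar f$ form a torsor under an abelian group $D_{\bar f}$. These groups must form a natural system, and composition must satisfy
$$
(\delta_1+f_1)(\delta_2+f_2)=(\delta_1\bar f_2+\bar f_1\delta_2)+f_1f_2 .
$$
For varieties $\W\subseteq\W'$, the theory of $\W'$ is a linear extension of that of $\W$ if the reflection $X\mapsto X/\W(X)$ has such a structure on finitely generated free models.

\begin{prp}\label{lift}
In this situation every retract of the free $\W$-model on $j$ generators is the reflection of a retract of the free $\W'$-model on $j$ generators. Two finitely generated projective $\W'$-models are isomorphic if and only if their reflections are.
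\end{prp}

\begin{proof}
Let $e$ lift an idempotent $\bar e$, so that $e^2=\delta+e$. From $ee^2=e^2e$ one gets $\bar e\delta=\delta\bar e$, and then $(\delta-2\bar e\delta)+e$ is idempotent. This proves the first assertion.

Now let $e$ be idempotent. An endomorphism of its image which lifts the identity has the form $\delta+e$ with $\delta=\bar e\delta\bar e$, so it has the inverse $(-\delta)+e$. Mutually inverse isomorphisms between the reflections of two projectives can be lifted. Both composites of the lifts are then invertible, so the lifts are isomorphisms.
\end{proof}

\begin{prp}\label{tower}
For any $\V$ and $c\ge1$, the theory of $\N_{c+1}\V$ is a linear extension of that of $\N_c\V$.
\end{prp}

\begin{proof}
For a free model $X$ of $\N_{c+1}\V$, the kernel of the reflection is the term $K_X=\gamma_{c+1}(\V(X))$ of the lower central series. It is central in $\V(X)$. Homomorphisms $X\to Y$ with a given reflection form a torsor under the group of derivations $X\to K_Y$. On $\V(X)$ such a derivation is a homomorphism with abelian target, so it vanishes on $K_X\subseteq[\V(X),\V(X)]$. Hence no term involving both $\delta_1$ and $\delta_2$ appears in a composite, which gives the required formula.
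\end{proof}

So it suffices to study projectives in the varieties $\A\V$.

\section{Abelian extensions}

\subsection*{Recollections on the Magnus embedding}
Let $G_j$ be the free $\V$-model on $x_1,\dots,x_j$. For groups put $\La_j=\Z[G_j]$ and $u_g=g-1$; for Lie algebras put $\La_j=U(G_j)$ and $u_g=g$. A $\La_j$-module $Q$ with a linear map $\partial:Q\to\La_j$ determines a model of $\A\V$,
$$
E(Q)=\{(z,g)\in Q\rtimes G_j\mid\partial z=u_g\}.
$$
We use the following theorem, due to Magnus \cite{magnus} and Remeslennikov--Sokolov \cite{rs} for groups; for Lie algebras see \cite{shmelkin}. \emph{If $Q=\La_j^j$ and $\partial e_i=u_{x_i}$, then $\Phi_j=E(Q)$ is the free model of $\A\V$ on the elements $(e_i,x_i)$, and $\V(\Phi_j)$ is the module $S_j=\ker\partial$.}

For $j=2$ we write $G$, $\La$, $S$, $x$, $y$ in place of $G_2$, $\La_2$, $S_2$, $x_1$, $x_2$. Any generating pair $x',y'$ of $G$ has its \emph{relation module}
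$$
S(x',y')=\{(b_1,b_2)\in\La^2\mid b_1u_{x'}+b_2u_{y'}=0\},
$$
and $S=S(x,y)$.

\begin{prp}\label{retract}
Let $f\in S$ and $\omega\in\La$ satisfy $\omega^2=f\kappa$ for some column $\kappa$ over $\La$. Put
$$
Q=\La^3/\La(f,1+\omega),\qquad \partial e_1=u_x,\quad\partial e_2=u_y,\quad\partial e_3=0 .
$$
Then $P=E(Q)$ is a retract of $\Phi_3$. Moreover $P/\V(P)=G$, and $\V(P)$ is the module
$$
M=(S\oplus\La)/\La(f,1+\omega),
$$
which satisfies $M\oplus\La\cong S\oplus\La$.
\end{prp}

\begin{proof}
Let $\Pi=E(\La^3)=\La e_3\rtimes\Phi_2$, with $\partial$ as in the statement. The retraction $G_3\to G$ killing $x_3$ induces a map $\La_3^3\to\La^3$ and a homomorphism $\Phi_3\to\Pi$, both denoted $\pi$. The latter is surjective, since $\Phi_2$ and $e_3$ generate $\Pi$. Thus $\pi(S_3)=\V(\Pi)$. The linear maps $z\mapsto(z,0)$ and $z\mapsto(z,z\kappa)$ induce homomorphisms $\Phi_2\to\Pi$, which carry $S$ into $\V(\Pi)$. Applying the first to $S$ and the second to $\La f$, we get
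\begin{equation}\label{verbal}
S\oplus\La\omega^2\subseteq\pi(S_3)=\V(\Pi).
\end{equation}

Consider the row and the column
$$
\rho=(f,1+\omega),\qquad
\mu=\begin{pmatrix}\kappa\omega^2\\(1-\omega)(1+\omega^2)\end{pmatrix}.
$$
One has $\rho\mu=\omega^4+(1-\omega^4)=1$, which gives $M\oplus\La\cong S\oplus\La$. The matrix $\eps=1-\mu\rho$ is idempotent, has kernel $\La\rho$, and satisfies $\partial(z\eps)=\partial z$. So it defines a section of $\Pi\to P$.

The rows of $\eps-\operatorname{diag}(1,1,0)$ have their first two coordinates in $\La f$. Their third coordinates are $-\kappa_1(1+\omega)\omega^2$, $-\kappa_2(1+\omega)\omega^2$ and $\omega^4$. By \eqref{verbal} these rows are the images of some $s_1,s_2,s_3\in S_3$. Define a $\La$-linear map $\iota:\La^3\to\La_3^3$ by
$$
\iota(e_1)=e_1+s_1,\qquad\iota(e_2)=e_2+s_2,\qquad\iota(e_3)=s_3 .
$$
It commutes with $\partial$, so together with $G\subseteq G_3$ it gives a homomorphism $\Pi\to\Phi_3$. As $\pi\iota(z)=z\eps$, the composite $P\to\Pi\to\Phi_3\to\Pi\to P$ is the identity.

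Finally $P/M=G$, so $\V(P)\subseteq M$. Conversely, by \eqref{verbal} $\V(P)$ contains the image of $S\oplus\La\omega^2$. This is all of $M$, because $\La\omega^2+\La(1+\omega)=\La$.
\end{proof}

\section{Relation modules}

Let $N$ be the normal subgroup of $G$ generated by $y$.

\begin{dfn}\label{adm}
A variety $\V$ of groups is \emph{admissible} if $G$ has a finite normal series with torsion-free abelian factors, and has an abelian normal subgroup $A\subseteq N$ containing an element $a$ which commutes with no $x^i$, $i\ne0$. A variety of Lie algebras is \emph{admissible} if $G$ is solvable and has an abelian ideal $A\subseteq N$ containing an element $a$ with $[x,a]\ne0$.
\end{dfn}

In this section and the next, $\V$ is admissible and $A$, $a$ are fixed. Note that $\A\subseteq\V$. Let $B\subseteq\Ga\subseteq\La$ be the group rings, or enveloping algebras, of $A\subseteq N\subseteq G$. They arise from $\Z$ or $k$ by skew (Laurent) polynomial extensions and directed unions, so they are left and right Ore domains. Let $D$ be the skew field of fractions of $\La$.

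Let $\Si\subseteq B$ be the multiplicative set generated by the following elements:
\begin{itemize}
\item for groups, all $a'-n$ with $1\ne a'\in A$ and $n\ge2$ an integer;
\item for Lie algebras, all $h(a')$ with $a'\in A$ and $h$ a polynomial over $k$ with $h(0)\ne0$.
\end{itemize}
It is an Ore set in $\Ga$ and in $\La$. For groups this holds for any multiplicative subset of $B\setminus0$ invariant under conjugation. For Lie algebras it holds for any multiplicative subset of $B\setminus0$, since $\ad b$ is locally nilpotent for $b\in B$. The localizations satisfy
$$
\La_\Si=\bigoplus_ix^i\Ga_\Si ,
$$
with $i\in\Z$ for groups and $i\ge0$ for Lie algebras.

The \emph{breadth} $\br\xi$ of a nonzero $\xi\in\La_\Si$ is, for groups, the difference between the highest and the lowest exponent of $x$ in $\xi$. For Lie algebras it is the highest exponent. Breadth does not change if $x$ is replaced by an element congruent to it modulo $N$. It is additive on products, so it extends to a homomorphism $D^\times\to\Z$.

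\begin{dfn}
Let $L$ be a torsion-free $\La_\Si$-module of rank one, regarded as a subset of $D\otimes L$. A nonzero $m\in L$ is \emph{minimal} if $\br\delta\ge0$ for all $\delta\in D^\times$ with $\delta m\in L$.
\end{dfn}

Isomorphisms of modules preserve minimality.

\begin{lem}\label{div}
Let $v=u_{y'}$ for a nontrivial $y'\in N$. If $\beta\in\Ga_\Si$ and $\beta v\in\Ga$, then $\beta\in\Ga$.
\end{lem}

\begin{proof}
The class of $\beta v$ in $\Ga/\Ga v$ is killed by an element of $\Si$. So it suffices to show that the generators of $\Si$ act injectively on $\Ga/\Ga v$.

For groups this is a permutation module, and $a'z=nz$ is impossible for $z\ne0$: compare the largest absolute values of the coefficients.

For Lie algebras, the Poincar\'e--Birkhoff--Witt filtration of $\Ga/\Ga v$ has associated graded module $\Sym(N/ky')$. If $a'\notin ky'$, it follows that every nonzero polynomial in $a'$ acts injectively. If $a'\in ky'$, then $a'$ kills the class of $1$. As $\ad a'$ is locally nilpotent, $a'$ then acts locally nilpotently, and $h(a')$ acts invertibly.
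\end{proof}

The next property will distinguish relation modules from the modules we are going to construct.

\begin{prp}\label{rigid}
Let $T=S(x',y')$ for any generating pair $x',y'$ of $G$. Then $T$ has rank one and contains an element which is minimal in $\Si\inv T$. If $m\in\Si\inv T$ is minimal and
$$
\Bigl(\sum_ix^i\xi_i\Bigr)m\in T,\qquad\xi_i\in\Ga_\Si,
$$
then $\xi_im\in T$ for all $i$.
\end{prp}

\begin{proof}
Nielsen transformations of the pair (linear transformations, for Lie algebras) multiply the column with entries $u_{x'},u_{y'}$ by invertible matrices, so they do not change $T$ up to isomorphism. We may therefore assume that $y'\in N$ and $x'\equiv x$ modulo $N$. Put $u=u_{x'}$ and $v=u_{y'}$; both are nonzero. The second coordinate identifies
$$
T=\{b\in\La\mid bv\in\La u\},\qquad\Si\inv T=\{b\in\La_\Si\mid bv\in\La_\Si u\}.
$$
Since $\La=\Ga\oplus\La u$ and $\La_\Si=\Ga_\Si\oplus\La_\Si u$, we have $T=\La\cap\Si\inv T$.

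Let $v^*=x'vx'^{-1}$ for groups and $v^*=[x',v]$ for Lie algebras. Then $v^*\in\Ga$ and $x'v\equiv v^*$ modulo $\La u$. So for $\gamma_0,\gamma_1\in\Ga_\Si$, the element $\gamma_0+\gamma_1x'$ belongs to $\Si\inv T$ if and only if
\begin{equation}\label{syz}
\gamma_0v+\gamma_1v^*=0 .
\end{equation}
By the Ore condition, \eqref{syz} has a nonzero solution in $\Ga$. On the other hand $\Si\inv T$ has no elements of breadth $0$, because $\br v=0$ and $\br u=1$. Thus the minimal elements are those of breadth $1$, and the first assertion follows.

Let $m$ be minimal, and put $K=\{\xi\in\La_\Si\mid\xi m\in T\}$ and $K_0=K\cap\Ga_\Si$. It suffices to prove $K=\La K_0$, since $\La K_0=\sum_ix^iK_0$. For groups this equality is not affected by multiplying $m$ on the left by a power of $x'$. So in both cases we may take $m=\gamma_0+\gamma_1x'$.

Let $\xi=\sum_{i\le j}x'^i\eta_i\in K$, with $\eta_i\in\Ga_\Si$. The leading term of $\xi m\in\La$ shows that $\eta_j\gamma_1\in\Ga$. By \eqref{syz} then $\eta_j\gamma_0v\in\Ga$, so $\eta_j\gamma_0\in\Ga$ by \ref{div}. Hence $\eta_jm\in\La\cap\Si\inv T=T$, that is, $\eta_j\in K_0$. Subtract $x'^j\eta_j$ from $\xi$ and use induction on the number of terms.
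\end{proof}

\section{Failure of seminormality}

We now construct fractions $\zeta\notin\La$ with $\zeta^2,\zeta^3\in\La$. It is essential that they can be made to begin with a prescribed factor $r$, as this will allow them to act on $S$.

\begin{prp}\label{cusp}
Let $0\ne r\in\La$; for Lie algebras assume $r\in x\La$. Then there are $p\in\Si$ and $q,q'\in\La$ such that, with $\zeta=rq'p\inv q$,
\begin{itemize}
\item[a)] $qrq'\in p\La p$;
\item[b)] $\zeta r\notin\La$;
\item[c)] $\zeta\in\sum_{i>0}x^i\Ga_\Si$.
\end{itemize}
For groups one may take $p=a-n$, with any sufficiently large integer $n$.
\end{prp}

\begin{proof}[Proof for groups]
Write $a^g=gag\inv$, and let $H\subseteq G$ be the support of $r$. By \ref{adm}, for each $h\in H$ there is at most one $i$ for which $x^ih$ commutes with $a$. Take $g=x^i$ with $i$ so large that every $gh$, $h\in H$, has positive exponent in $x$ modulo $N$ and does not commute with $a$. Put
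$$
p=a-n,\qquad b=\prod_{h\in H}(a^{gh}-n),\qquad b'=\prod_{h\in H}(a^{(gh)\inv}-n),\qquad q=bg,\qquad q'=b'.
$$
Then c) is clear. For $h\in H$ we have
$$
(a^{gh}-n)\,gh=gh\,p,\qquad gh\,(a^{(gh)\inv}-n)=p\,gh .
$$
Since $B$ is commutative, these give $b\,gh\,b'\in p\La p$, and a) follows.

Modulo $pB$, the product $bb'$ is congruent to
$$
z=\prod_{h\in H}(a^{gh}-a)(a^{(gh)\inv}-a),
$$
which is nonzero and independent of $n$. So $\zeta r$ is congruent modulo $\La$ to the nonzero element $rzp\inv gr$. The elements of $\Si$ are invertible in the Banach algebra $\ell^1(G)$, so $\La_\Si$ embeds in it, and $\|p\inv\|\le1/(n-1)$. Thus $\|rzp\inv gr\|<1$ for large $n$. Nonzero elements of $\La$ have norm at least $1$, so b) follows.
\end{proof}

\begin{proof}[Proof for Lie algebras]
Here c) is automatic, as $\zeta\in x\La_\Si$.

Filter $\La$ by \emph{order}, with $B$ of order $0$ and the elements of $G$ of order at most $1$. The associated graded ring is the polynomial ring $B\otimes\Sym(G/A)$. The same holds after inverting elements of $B$. Thus every nonzero element has a \emph{symbol}, and symbols are multiplicative.

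Over any field there are infinitely many monic irreducible separable polynomials $h$ with $h(0)\ne0$. Each $h(a)$ is a prime element of $B$, and we choose $t=h(a)$ not dividing the symbol of $r$. The element $t'=[x,t]=h'(a)[x,a]$ of $B$ is not divisible by $t$. In the Ore domain $\La'=\La[t'^{-1}]$ put $\nabla=t'^{-1}x$, so that
$$
\nabla t-t\nabla=1 .
$$
As $\La'$ is free over $B[t'^{-1}]$, no nonzero element of it is divisible by all powers of $t$.

\smallskip
\emph{Characteristic zero.} Take $p=t$, and let $C$ be the centralizer of $p$ in $\La'$. The derivation $z\mapsto zp-pz$ is locally nilpotent and sends $\nabla$ to $1$. Taylor's formula therefore gives
$$
\La'=\bigoplus_{i\ge0}C\nabla^i=\bigoplus_{i\ge0}\nabla^iC .
$$
If $z=\sum c_i\nabla^i$ and $zp\in p\La'$, then $\sum ic_i\nabla^{i-1}\in p\La'$, so $c_i\in pC$ for $i>0$. Thus
\begin{equation}\label{meet}
p\La'\cap\La'p=Cp+p\La'p .
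\end{equation}

By local nilpotence, choose $j$ with $rp^j\in p\La'$, and put $q_i=p^j\nabla^{j+i}$ for $i=0,1$. Likewise choose $l$ with $p^lrq_i\in\La'p$ for both $i$, and put $q=\nabla^lp^l$. The commutation relation gives
$$
q\in l!+p\La',\qquad q_i\in(-1)^j(j+i)!\,\nabla^i+\La'p .
$$
Hence $qrq_i\in p\La'\cap\La'p$, and by \eqref{meet} $qrq_i\in\tau_ip+p\La'p$ for some $\tau_i\in C$.

The equation $\tau_0\gamma_0+\tau_1\gamma_1=0$ has a nonzero solution in $\La'$. Taking coefficients of a power of $\nabla$, and then cancelling a power of $p$, we obtain a solution in $C$ with $\gamma_0,\gamma_1$ not both in $pC$. For $q'=q_0\gamma_0+q_1\gamma_1$ we now have
$$
qrq'\in p\La'p,\qquad q\notin p\La',\qquad q'\notin\La'p .
$$
Multiply $q$ on the left and $q'$ on the right by a high power of $t'$, which commutes with $p$. Then $q,q'\in\La$, condition a) holds, $q\notin p\La$ and $q'\notin\La p$.

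Changing $q$ modulo $p\La$, or $q'$ modulo $\La p$, does not change $rq'p\inv qr$ modulo $\La$. Representatives of least order of these two nonzero classes have symbols not divisible by $p$. With these representatives the symbol of $rq'p\inv qr$ does not lie in $B\otimes\Sym(G/A)$, since $p$ is prime. This proves b).

\smallskip
\emph{Characteristic $l>0$.} Take $p=t^l$, which is central. Since $t$ does not divide the symbol of $r$, induction on order shows that $r$ is neither a left nor a right zero divisor in $\La'/p\La'$. Put
$$
\theta=t\nabla,\qquad e=\theta^2,\qquad e'=(\theta^{l-1}-1)^2 .
$$
From $\theta^l-\theta=t^l\nabla^l$ we get $e'e\in p^2\La'$.

Each of $e$, $e'$ generates $\La'$ as a two-sided ideal. Indeed, let $\phi$ generate the ideal of those polynomials whose value at $\theta$ lies in the two-sided ideal in question. Its roots form a proper subset of $\mathbf F_l$. But
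$$
\nabla\phi(\theta)t=(\theta+1)\phi(\theta+1),\qquad t\phi(\theta)\nabla=\theta\phi(\theta-1).
$$
So if $i\in\{0,\dots,l-1\}$ is a root, then so is $i+1$ when $i<l-1$, and so is $i-1$ when $i>0$. Hence there are no roots, and $\phi$ is constant.

Write $1=\sum_iz_ie'z_i'$. By the Ore condition there is $\sigma\ne0$ with $\sigma z_ie'\in\La'r$ for all $i$. As $r$ is not a zero divisor modulo $p$, factors $p$ can be cancelled from $\sigma$, so we may assume $\sigma\notin p\La'$. Then for some $i$ we have $\sigma z_ie'=qr$ with $q\notin p\La'$. Since $\La'e\La'=\La'$, there is $q'\in e\La'$ with $q'q\notin p\La'$. Now $qrq'\in p^2\La'$, whereas $rq'qr\notin p\La'$. Multiplying $q$ and $q'$ by a high power of the central element $t'^l$ gives a) and b).
\end{proof}

\section{Solvable theories}

\begin{thm}\label{main}
Let $\V$ be an admissible variety of groups or of Lie algebras. Then the free model of $\A\V$ on three generators has a retract $P$ which is not free, although $P/\V(P)$ is the free $\V$-model on two generators. For groups, if $A$ is characteristic in $G$, there are infinitely many pairwise non-isomorphic such $P$.
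\end{thm}

\begin{proof}
By \ref{rigid} there is $s\in S$ which is minimal in $\Si\inv S$. Choose a column $\lambda_0$ with $r=s\lambda_0\ne0$. For Lie algebras the Ore condition allows us to arrange $r\in x\La$. Take $p,q,q',\zeta$ from \ref{cusp}, write $qrq'=pwp$ with $w\in\La$, and put
$$
f=qs,\qquad\lambda=\lambda_0q',\qquad\omega=pw .
$$
Then $0\ne f\in S$ and $f\lambda=pwp$, so $\omega^2=f(\lambda w)$. Let $P$ and $M$ be given by \ref{retract}.

\smallskip
We first realize $M$ inside $\Si\inv S$. The $2\times2$ matrix $\nu=\lambda p\inv f$ over $\La_\Si$ satisfies
\begin{equation}\label{nu}
f\nu=\omega f,\qquad\nu^2=\lambda wf,\qquad s\nu=\zeta s .
\end{equation}
The linear map
$$
S\oplus\La\to\Si\inv S,\qquad(z,\gamma)\mapsto z+z\nu-\gamma f,
$$
is nonzero and kills $(f,1+\omega)$. As $M\oplus\La\cong S\oplus\La$, the module $M$ is torsion-free of rank one. So the induced map on $M$ is injective, and we identify
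$$
M=S(1+\nu)+\La f .
$$
In particular $(1+\zeta)s\in M$. For $z\in S$ there is $\sigma\in\Si$ with $\sigma z\lambda p\inv\in\La$. Then $\sigma z\nu\in\La f$, so $\sigma z\in M$. Therefore
\begin{equation}\label{comm}
\Si\inv M=\Si\inv S .
\end{equation}

Suppose that $z'=z+z\nu-\gamma f\in M$ lies in $\La^2$, where $z\in S$ and $\gamma\in\La$. Then $z\nu\in\La^2$, and by \eqref{nu} also $z'\nu=z\nu+z\nu^2-\gamma\omega f\in\La^2$. Taking $z'=\sigma s$ and multiplying on the right by $\lambda_0$, we obtain, for $\sigma\in\La$,
\begin{equation}\label{test}
\sigma s\in M\quad\Longrightarrow\quad\sigma\zeta r\in\La .
\end{equation}
In particular $s\notin M$, by \ref{cusp}~b).

\smallskip
Now suppose that $P$ is free. Its rank is two, as one sees from its abelianization. A basis of $P$ maps to a basis $x',y'$ of $G=P/\V(P)$, and the Magnus embedding gives an isomorphism of $\La$-modules $\psi:M\to T=S(x',y')$. By \eqref{comm} it extends to an isomorphism $\Si\inv S\to\Si\inv T$. The element $\psi(s)$ is minimal, and $(1+\zeta)\psi(s)\in T$. By \ref{cusp}~c) the coefficient of $x^0$ in $1+\zeta$ is $1$, so \ref{rigid} gives $\psi(s)\in T$. This means $s\in M$, a contradiction.

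\smallskip
For the last assertion, let $P_n$ and $M_n$ be obtained from $p=a-n$, with $n$ a large prime. Let $\Si_n$ be generated by the elements $a'-n$ with $1\ne a'\in A$. The Ore sets $\Si$ and $\Si_n$ are invariant under all automorphisms of $G$, and the proof of \eqref{comm} shows that $\Si_n\inv M_n=\Si_n\inv S$.

Suppose $P_n\cong P_{n'}$, with $n\ne n'$. Then $M_n$ is isomorphic to $M_{n'}$ twisted by an automorphism of $G$. The corresponding twist of $S$ is the relation module $T$ of a generating pair. So there is an isomorphism $\psi:\Si\inv S\to\Si\inv T$ with
$$
\Si_{n'}\inv\psi(M_n)=\Si_{n'}\inv T .
$$
Let $\zeta$ be the fraction used for $M_n$. Then $\sigma_1(1+\zeta)\psi(s)\in T$ for some $\sigma_1\in\Si_{n'}$. The coefficient of $x^0$ in $\sigma_1(1+\zeta)$ is $\sigma_1$, so $\sigma_1\psi(s)\in T$ by \ref{rigid}. Hence $\sigma s\in M_n$ for some $\sigma\in\Si_{n'}$, and \eqref{test} gives $\sigma\zeta r\in\La$. Also $\tau\zeta r\in\La$ for some $\tau\in\Si_n$.

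By Eisenstein's criterion, applied in finitely generated subgroups of $A$, the generators of $\Si_n$ and $\Si_{n'}$ are prime elements of $B$. Comparing coefficients shows that none of the former is associated to one of the latter. As $\La$ is a free $B$-module, it follows that $\zeta r\in\La$, contrary to \ref{cusp}~b).
\end{proof}

\begin{lem}\label{poly}
Every polynilpotent variety $\V\ne\A$ is admissible. Unless $\V=\N_2$, one can choose $A$ characteristic.
\end{lem}

\begin{proof}
Let $F$ be the absolutely free group or Lie algebra on $x,y$. Its subgroups, or subalgebras, are free. The lower central factors of free groups are free abelian, which gives the normal series required in \ref{adm}.

If $\V=\N_c$ with $c\ge2$, take $A=N\cap\gamma_{c-1}(G)$. This is abelian, and equals $\gamma_{c-1}(G)$ for $c\ge3$. Let $a=[x,[x,\dots,[x,y]]]$ have weight $c-1$, so $a=y$ for $c=2$. Then $[x,a]$ is central and nontrivial. For groups, $[x^i,a]=[x,a]^i\ne1$ when $i\ne0$.

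Otherwise $\V=\N_c\W$ with $\W$ polynilpotent, and $G=F/\gamma_{c+1}(R)$. Here $R=\W(F)$ is contained in $[F,F]$ and is free of infinite rank. Take $A=\gamma_c(R)/\gamma_{c+1}(R)$. This is the $c$-th Lie power of $R/[R,R]$, so it is nonzero and embeds in the $c$-th tensor power. By the Magnus embedding, $A$ is thus a submodule of $(\Z[F/R]^2)^{\otimes c}$, or of $(U(F/R)^2)^{\otimes c}$, with the diagonal action. For groups this module is free, so $x^i$ fixes no nonzero element when $i\ne0$. For Lie algebras $x$ acts injectively on it, since $U(F/R)^{\otimes c}$ is a domain. Any nontrivial $a\in A$ will therefore do.
\end{proof}

\begin{thm}\label{class}
In the variety $\N_{c_1}\cdots\N_{c_m}$ of groups, or of Lie algebras over any field, all finitely generated projectives are free if and only if $m=1$, or $m=2$ and $c_2=1$. In all other cases the free model on three generators has a non-free retract.
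\end{thm}

\begin{proof}
By \ref{lift} and \ref{tower} we may assume $c_1=1$. Finitely generated projectives are free in $\A$. They are free in the metabelian variety $\A\A$ by Artamonov's theorem \cite{ar78}. In the remaining cases apply \ref{poly} and \ref{main} to $\V=\N_{c_2}\cdots\N_{c_m}$.
\end{proof}

Taking $\V=\A^{d-1}$ in \ref{main} and \ref{poly}, we obtain

\begin{crl}\label{solv}
For every $d\ge3$, the variety of solvable groups of length at most $d$ contains infinitely many pairwise non-isomorphic projective groups on three generators which are not free. Over any field, the variety of solvable Lie algebras of length at most $d$ contains a projective algebra on three generators which is not free.\qed
\end{crl}

\subsection*{Remark}
For solvable groups the number three cannot be lowered, since two-generator retracts of free solvable groups are free \cite[Lemma 6]{rt}. All our examples have abelianization of rank two. We do not know whether there are examples of larger finite rank, or whether those of \ref{solv} become free after taking the coproduct with a finitely generated free model.

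\end{document}
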